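\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\thesection:\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}{\mathrm{Set}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\fibre}{\mathrm{Fibre}}
\newcommand{\tot}{\mathrm{tot}}

\title{Extensionality of Multisets in Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A multiset should be determined by the occurrences of its elements.
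\citet{gylterud2016} proved a strong form of this principle for the
iterative multisets over a univalent universe: the type of equalities
between two multisets is equivalent to the type of families of
equivalences between their types of occurrences.

Earlier proofs rest on a lemma which identifies equivalences over a base
with families of equivalences between fibres. We give a short proof which
does without this lemma. It constructs one map, by evaluation, and checks
that the map is injective. A section is then obtained by transporting the
identity equivalence.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim in this paper is to simplify the proof of the extensionality
theorem for iterative multisets. We begin by recalling the theorem and the
ways in which it has been proved.

\citet{aczel1978} interpreted constructive set theory in a type of
well-founded trees, whose branching is indexed by the types of a universe.
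\citet{gylterud2016} showed that, when the universe is univalent, the same
type $M$ is a model of multisets. It carries a recursively defined equality
$=_M$, and $z \in x$ is a type, thought of as the occurrences of $z$ in
$x$. The main theorem about this model is the equivalence
\begin{align}
\label{eq:ext}
(x =_M y) \simeq \prod_{z:M} (z \in x \simeq z \in y).
\end{align}

The proofs we know of share one ingredient, which we will call the
\emph{fibre lemma}. For functions $f : A \to C$ and $g : B \to C$, it says
that
\begin{align*}
\left(\sum_{\alpha : A \simeq B} g \circ \alpha \sim f\right)
\simeq \prod_{c:C} (\fibre\,f\,c \simeq \fibre\,g\,c).
\end{align*}

The original proof first identifies $=_M$ with the identity type, using a
description of identity in W-types due to \citet{danielsson2012}. It then
proves the fibre lemma by constructing maps in both directions, showing that
they are mutually inverse, and showing that each preserves equivalences.
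\citet{gratzer2024} follow the same route.

\citet[Lemma 5 and its corollary]{gylterudstenholm2023} give a shorter proof
of the fibre lemma. They treat arbitrary maps by a chain of equivalences,
and then appeal to Theorem 4.7.7 of the homotopy type theory
book\footnote{\citet{hottbook}, from now on ``the book''.}, by which a family
of maps consists of equivalences if and only if the induced map of total
spaces is an equivalence.

A third treatment is that of \citet[Theorem 20.5.2]{rijke2022}, who defines
elementhood by the identity type and shows that an inhabited W-type is
extensional exactly when its family is univalent. He reduces extensionality
to the contractibility of a total space, which he computes using the fibre
lemma.

We will not use or reprove the fibre lemma. That lemma holds without
univalence, whereas in (\ref{eq:ext}) univalence is assumed anyway, and we
let it do more of the work. From right to left in (\ref{eq:ext}) there is a
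map $\rho$, which evaluates a family of equivalences at the listed elements
of $x$. This map is injective. Univalence makes $\sum_{x:M} x =_M y$
contractible, so $\rho$ has a section as soon as it hits a single point of
this type. For that it is enough that $\rho$ can be applied to something,
and it can be applied to the identity. An injective map with a section is an
equivalence.

The techniques are not ours. Characterising identity types by contracting a
total space goes back to Section 5.8 of the book, and is used systematically,
also for W-types, by \citet{rijke2022}. Our Lemma \ref{contractible} is
Gylterud's comparison of $=_M$ with the identity type, recast in that style.
The injectivity of $\rho$ is the uniqueness half of the type theoretic Yoneda
lemma \citep[see][]{escardo2015}. The final step is akin to the
encode--decode method of \citet{licatashulman2013}, and to Escard\'o's
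observation that a fibrewise retract of the identity type is equivalent to it
\citep[see][Section 1.2]{rijke2019}. What we add is the observation that,
arranged in this order, they make the fibre lemma unnecessary.

\section{Notation and background}

We work informally in Martin-L\"of type theory with function extensionality,
as \citet{gylterud2016} does, and keep his notation. Thus $A : \set$ means
that $A$ is a type, of any homotopy level. Application is juxtaposition,
$\equiv$ is definitional equality, $\Id$ is the identity type, $\sim$ is
homotopy and $\simeq$ is equivalence. Quantifiers extend as far to the right
as possible. The proofs below have not been checked by machine.

Fix a type $U$ and a family $T : U \to \set$. Results marked (UA) assume that
the family is univalent, meaning that the canonical map
$\Id_U\,a\,b \to (Ta \simeq Tb)$ is an equivalence for all $a,b : U$. No
closure properties of $U$ are needed.

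We reorder $\Sigma$-types freely, and use the choice equivalence
\begin{align*}
\left(\sum_{f : I \to Z} \prod_{i:I} R\,i\,(f\,i)\right)
\simeq \prod_{i:I} \sum_{z:Z} R\,i\,z,
\end{align*}
which is Theorem 2.15.7 of the book. Beyond this, the proof of
(\ref{eq:ext}) uses the following elementary facts, for which see Sections
2.4 and 3.11 of the book.

\begin{enumerate}
\item[(A)] A map with a two-sided inverse up to homotopy is an equivalence,
and equivalences can be composed and inverted. Being an equivalence is a mere
proposition, so homotopic equivalences are identical.

\item[(B)] A family $e : \prod_{z:Z} P\,z \simeq Q\,z$ induces an equivalence
$\tot\,e$ from $\sum_{z:Z} P\,z$ to $\sum_{z:Z} Q\,z$, which sends $(z,p)$ to
$(z, e\,z\,p)$. Its inverse sends $(z,q)$ to $(z,(e\,z)^{-1}\,q)$.

\item[(C)] The type $\sum_{a:A} \Id\,a\,b$ is contractible, and equivalences
preserve contractibility. If every $C\,i$ is contractible, then so is
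$\prod_{i:I} C\,i$, and the projection from $\sum_{i:I} C\,i$ to $I$ is an
equivalence. Any $c : \prod_{i:I} C\,i$ gives an inverse
$i \mapsto (i, c\,i)$.

\item[(D)] If a family $Q$ over a contractible type $C$ has an element at some
point of $C$, then transport gives an element of $\prod_{c:C} Q\,c$.
\end{enumerate}

\section{The model}

We recall the definition of the model, prove one lemma by induction, and
derive the theorems from it.

\subsection{Iterative multisets}

\begin{definition}[\citealp{gylterud2016}]
\label{model}
Let $M := W_{a:U}\,Ta$, and define ${=_M}, {\in} : M \to M \to \set$ by
\begin{align*}
(\sup a\,f) =_M (\sup b\,g)
  &:= \sum_{\alpha : Ta \simeq Tb}\ \prod_{i : Ta} f\,i =_M g\,(\alpha\,i),\\
z \in (\sup a\,f) &:= \sum_{i : Ta} z =_M f\,i.
\end{align*}
\end{definition}

The relation $=_M$ is reflexive: we define $r : \prod_{x:M} x =_M x$ by the
recursion $r\,(\sup a\,f) := (\id, \lambda i.\,r\,(f\,i))$.

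\subsection{Equality and the identity type}

\begin{lemma}
\label{contractible}
(UA) For every $y : M$, the type $\sum_{x:M} x =_M y$ is contractible.
\end{lemma}

\begin{proof}
We use W-induction on $y$, so let $y \equiv \sup b\,g$ and assume the claim
for each $g\,j$. Writing $x$ as $\sup a\,f$, we get
\begin{align*}
\sum_{x:M} x =_M y
 &\simeq \sum_{a:U}\ \sum_{\alpha : Ta \simeq Tb}\ \sum_{f : Ta \to M}\
         \prod_{i:Ta} f\,i =_M g\,(\alpha\,i)\\
\text{Choice}\qquad
 &\simeq \sum_{a:U}\ \sum_{\alpha : Ta \simeq Tb}\
         \prod_{i:Ta}\ \sum_{z:M} z =_M g\,(\alpha\,i)\\
\text{Induction hypothesis, (C)}\qquad
 &\simeq \sum_{a:U} (Ta \simeq Tb)\\
\text{Univalence}\qquad
 &\simeq \sum_{a:U} \Id\,a\,b,
\end{align*}
and the last type is contractible.
\end{proof}

The lemma gives at once the theorem of \citet[Subsection 3.4]{gylterud2016}.
We include it for completeness; the proof of (\ref{eq:ext}) does not use it.

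\begin{theorem}
\label{identity}
(UA) For all $x,y : M$ there is an equivalence
$\Id_M\,x\,y \simeq (x =_M y)$, which sends $\refl$ to $r\,y$.
\end{theorem}

\begin{proof}
Let $R$ be any family over $M$ with contractible total space, and let
$c : R\,y$. Transport gives a map $\Id\,y\,x \to R\,x$, $q \mapsto q_*\,c$.
Its fibre over $u$ is
\begin{align*}
\left(\sum_{q : \Id\,y\,x} \Id\,(q_*\,c)\,u\right) \simeq \Id\,(y,c)\,(x,u),
\end{align*}
by the description of identity in $\Sigma$-types (Theorem 2.7.2 of the book).
Identity types of contractible types are contractible, so the map is an
equivalence. Reversing paths, we get an equivalence $\Id\,x\,y \simeq R\,x$
which sends $\refl$ to $c$. By Lemma \ref{contractible} this applies to
$R\,x := (x =_M y)$ and $c := r\,y$.
\end{proof}

\subsection{Extensionality}

We abbreviate $E\,x\,y := \prod_{z:M} (z \in x \simeq z \in y)$, and write
$1_y : E\,y\,y$ for the family of identity equivalences. The following is the
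extensionality theorem of \citet[Subsection 3.5]{gylterud2016}.

\begin{theorem}
\label{extensionality}
(UA) For all $x,y : M$ we have
\begin{align*}
(x =_M y) \simeq \prod_{z:M} (z \in x \simeq z \in y).
\end{align*}
\end{theorem}

\begin{proof}
We construct maps $\rho : E\,x\,y \to (x =_M y)$, for all $x$ and $y$, which
are injective and have sections. In the first two steps we may assume, by
W-elimination, that $x \equiv \sup a\,f$ and $y \equiv \sup b\,g$.

\medskip
\textbf{Step 1.} \emph{The map.} Each index $i : Ta$ gives an occurrence
$o_i := (i, r\,(f\,i))$ of $f\,i$ in $x$. Any $e : E\,x\,y$ sends it to an
occurrence of $f\,i$ in $y$, whose components we name:
\begin{align}
\label{eq:rho}
(\alpha\,i, \sigma\,i) := e\,(f\,i)\,o_i,
\qquad \alpha\,i : Tb, \quad \sigma\,i : f\,i =_M g\,(\alpha\,i).
\end{align}
By Lemma \ref{contractible} and (C) we have an equivalence
\begin{align*}
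\iota_x \ :\ Ta \ \simeq\ \left(\sum_{i:Ta} \sum_{z:M} z =_M f\,i\right)
\ \simeq\ \left(\sum_{z:M} z \in x\right).
\end{align*}
It sends $i$ to $(f\,i, o_i)$, and its inverse sends $(z,(i,p))$ to $i$. The
same holds for $y$. Hence $\alpha$ is the composite
$\iota_y^{-1} \circ \tot\,e \circ \iota_x$, which is an equivalence by (B).
We put $\rho\,e := (\alpha,\sigma)$.

\medskip
\textbf{Step 2.} \emph{If $\Id\,(\rho\,e)\,(\rho\,e')$, then $\Id\,e\,e'$.}
Fix $i : Ta$. By (\ref{eq:rho}) the value $e\,(f\,i)\,o_i$ can be read off
from $\rho\,e$, so $e$ and $e'$ agree on $o_i$. In other words, the family
\begin{align*}
(z,p) \mapsto \Id\,\bigl(e\,z\,(i,p)\bigr)\,\bigl(e'\,z\,(i,p)\bigr)
\qquad\text{over}\quad \sum_{z:M} z =_M f\,i
\end{align*}
has an element at $(f\,i, r\,(f\,i))$. By Lemma \ref{contractible} and (D) it
has one at every point. As $i$ was arbitrary, $e\,z \sim e'\,z$ for every
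$z$. Then (A) and function extensionality give $\Id\,e\,e'$.

\medskip
\textbf{Step 3.} \emph{The section.} Fix $y$ and let $x$ vary. The family
\begin{align*}
(x,p) \mapsto \sum_{e : E\,x\,y} \Id\,(\rho\,e)\,p
\qquad\text{over}\quad \sum_{x:M} x =_M y
\end{align*}
has the element $(1_y,\refl)$ at the point $(y, \rho\,1_y)$. By Lemma
\ref{contractible} and (D) it has one at every point. This gives, for each
$x$, a map $s : (x =_M y) \to E\,x\,y$ with $\rho \circ s \sim \id$.

\medskip
In particular $\Id\,(\rho\,(s\,(\rho\,e)))\,(\rho\,e)$ for every $e$, so
$s \circ \rho \sim \id$ by Step 2. Thus $s$ is an equivalence, by (A).
\end{proof}

Later work asks that the canonical map out of the identity type be an
equivalence. This follows without computing $s$.

\begin{corollary}
\label{canonical}
(UA) The map $\Id_M\,x\,y \to E\,x\,y$ which sends $\refl$ to $1_y$ is an
equivalence.
\end{corollary}

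\begin{proof}
By Theorem \ref{extensionality}, (B) and Lemma \ref{contractible}, the type
$\sum_{x:M} E\,x\,y$ is contractible. So the proof of Theorem \ref{identity}
applies with $R\,x := E\,x\,y$ and $c := 1_y$.
\end{proof}

\begin{remark}
Let us record what has been saved. A proof through the fibre lemma must turn
a pair $(\alpha,\sigma)$ into maps between types of occurrences, and show
that these maps are equivalences. This is done either by constructing their
inverses and checking them, or by the implication from total spaces to fibres
in Theorem 4.7.7 of the book. Of that theorem we use only the immediate
direction, (B). The one family of equivalences between occurrences that we
exhibit is $1_y$, and we do not even compute $\rho\,1_y$. The proof of
Theorem \ref{extensionality} also makes no use of a description of identity
in W-types, of the fundamental theorem of identity types, or of symmetry and
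transitivity of $=_M$.
\end{remark}

\begin{remark}
Induction is needed only because $=_M$ is recursive. Suppose that we replace
$=_M$ by $\Id_M$ on the right-hand sides of Definition \ref{model}. Up to
reversal of paths, this is the elementhood of \citet{rijke2022} and
\citet{gratzer2024}. The contractibility of $\sum_{z:M} \Id\,z\,w$ then takes
the place of the induction hypothesis in Lemma \ref{contractible}, and of the
lemma itself in Steps 1 and 2, where $\refl$ replaces $r\,(f\,i)$. Step 3 and
Corollary \ref{canonical} are unchanged. Thus the same argument proves that
version of extensionality, using only case analysis on $M$.
\end{remark}

\end{document}
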